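\documentclass[11pt,onecolumn]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.8cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\TC}{\mathit{totalC}}
\newcommand{\BC}{\mathit{baseC}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\vr}{\mathsf{v}}

\title{Perfect Hierarchical Cluster Trees in Optimal Time,\\
and an Approximation Scheme for Near-Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical clustering arranges a data set into a tree of nested clusters. Dasgupta's cost function makes the choice of this tree an optimization problem, which is NP-hard in general. Wang and Wang identified a tractable class of inputs: a similarity graph has \emph{perfect HC-structure} if some tree merges a most similar pair of every triplet first. They recognized such graphs, and built an optimal tree, in $O(n^4\log n)$ time. For graphs whose weights are within a factor $\delta$ of a perfect one, they gave a $(1+\delta^2)$-approximation.

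In this paper, we improve both results. We solve the first problem in $O(m+n\log n)$ time for a graph with $n$ vertices and $m$ edges, and prove a matching lower bound for algebraic computation trees. For unweighted graphs, and for polynomially bounded integer weights, the time is $O(m+n)$. For the second problem we give a deterministic polynomial time $(1+\varepsilon)$-approximation for all fixed $\delta\ge1$ and $\varepsilon>0$. For every $\delta>1$, exact optimization is NP-hard, and there is no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Clustering is a basic tool of data analysis, and many data sets have clusters at several scales at once. A hierarchical clustering records all these scales in a rooted tree, an \emph{HC-tree}, whose leaves are the data points. The standard ways of building such a tree, such as single and average linkage, are specified as procedures and come with no objective by which to judge the output.

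Dasgupta \cite{Das} supplied an objective: each edge of a similarity graph pays its weight times the size of the smallest cluster containing its endpoints. Minimizing this cost is NP-hard \cite{Das}, even for unweighted graphs \cite{WW,HPT}. An $O(\sqrt{\log n})$-approximation is known \cite{CC,CKMM}, and constant factors are ruled out under the Small Set Expansion hypothesis \cite{CC,RP}. It is therefore natural to ask how much better one can do on inputs that really are hierarchical.

Wang and Wang \cite{WW} made this question precise. They normalized Dasgupta's cost by a lower bound obtained from triplets, and said that a graph has \emph{perfect HC-structure} when the bound is attained. These graphs include the ground-truth inputs of Cohen-Addad et al.\ \cite{CKMM}, as well as stars and complements of bipartite graphs. Theorem~5 of \cite{WW} recognizes them and constructs an optimal tree in $O(n^4\log n)$ time. Theorem~6 of \cite{WW} gives a $(1+\delta^2)$-approximation in $O(n^3)$ time for \emph{$\delta$-perturbations} of such graphs. We know of no later improvement of either theorem.

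\paragraph{Our work.}
We determine the complexity of the first problem and the approximability of the second.
\begin{itemize}
\item[(i)] Perfect HC-structure can be recognized, and an optimal tree constructed, in deterministic $O(m+n\log n)$ time (Theorem~\ref{thm:perfect}). This is $O(n^2)$ for a full similarity matrix. For polynomially bounded integer weights the time is $O(m+n)$.
\item[(ii)] For real weights, $\Omega(m+n\log n)$ time is necessary at every edge density, even for recognition alone (Theorem~\ref{thm:lower}).
\item[(iii)] For every fixed $\delta$, there is a deterministic polynomial time approximation scheme for $\delta$-perturbations (Theorem~\ref{thm:ptas}). It applies to the normalized cost and to Dasgupta's cost, and it need not be told $\delta$.
\item[(iv)] For every $\delta>1$, this scheme cannot be made exact or fully polynomial unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:hard}).
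\end{itemize}
The degree of the polynomial in (iii) grows very quickly with $\delta$ and $1/\varepsilon$. Thus (iii) improves the approximation factor of \cite{WW}, but not its running time.

\paragraph{More on related work.}
Two ideas come directly from \cite{WW}: the use of valid bi-partitions together with the fact that perfect HC-structure passes to subsets, and the use of the algorithm of Aho et al.\ \cite{Aho} on a perturbed graph. The clusters of a perfect tree are a non-strict version of Apresjan clusters. The strict version is closely tied to single linkage \cite{BB,BBV,DGKT}, and Lemma~\ref{lem:single} is in that spirit. Our difficulty lies in the ties, since non-strict clusters can cross and a binary hierarchy must be selected from them.

For restricted inputs, constant factor approximations of Dasgupta's cost are known for well-clustered graphs \cite{MS,LMS}. Vainstein et al.\ \cite{Vai} gave approximation schemes for two maximization objectives on dense inputs. We use their idea of replacing the top of an optimal tree by a sketch of constant size. A perturbed perfect graph may be sparse, and its weights may span many scales, so the additive guarantees available for dense graphs do not suffice here. Our scheme builds on correlation rounding \cite{BRS,GS,RT,YZ}, on rounding local distributions along a tree \cite{CKR,GTW}, and on the shifting technique \cite{Baker}. The main new point is to reduce correlations at all scales simultaneously, with a linear program of polynomial size and with a multiplicative error.

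\section{Perfect HC-structure and Properties}
\label{sec:prelim}

We recall the definitions in Section~\ref{subsec:setup}, and give the starting points of the two algorithms in Section~\ref{subsec:props}.

\subsection{Problem setup}
\label{subsec:setup}

Let $G=(V,E,w)$ have $n\ge3$ vertices and $m$ edges of positive weight, and put $w_{xy}=0$ for non-edges. An \emph{HC-tree} $T$ is a rooted tree with leaf set $V$. A \emph{cluster} of $T$ is the set of leaves below a node, and $T_{xy}$ is the smallest cluster containing $x$ and $y$. The \emph{relation $\{x,y|z\}$} holds in $T$ if $z\notin T_{xy}$. Following \cite{WW}, define
\[
\TC_G(T)=\sum_{\{x,y\}}w_{xy}\,(|T_{xy}|-2),\qquad
\rho_G(T)=\frac{\TC_G(T)}{\BC(G)},\qquad \rho^*_G=\min_T\rho_G(T).
\]
Here $\BC(G)$ is the sum, over all triplets of vertices, of the two smallest weights in the triplet, with the conventions $0/0=1$ and $a/0=\infty$ for $a>0$. Dasgupta's cost equals $\TC_G(T)+2\sum_{\{x,y\}} w_{xy}$. Hence an approximation of $\TC_G$ approximates both $\rho_G$ and Dasgupta's cost within the same factor.

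Refining a tree to a binary one never increases its cost. In a binary tree, a triplet with relation $\{x,y|z\}$ contributes $w_{xz}+w_{yz}$ to $\TC_G(T)$. So $\rho_G^*\ge1$, with equality exactly in the following situation.

\begin{definition}[\cite{WW}]
A binary HC-tree is \emph{perfect} if $w_{xy}\ge\max\{w_{xz},w_{yz}\}$ whenever $\{x,y|z\}$ holds in it. The graph $G$ has \emph{perfect HC-structure} if it has a perfect tree. It is a \emph{$\delta$-perturbation}, $\delta\ge1$, if there are weights $w^*$ with perfect HC-structure such that $w_{xy}/\delta\le w^*_{xy}\le\delta w_{xy}$ for all pairs.
\end{definition}

\subsection{Some properties}
\label{subsec:props}

\begin{definition}[Tight set]
A set $X\subseteq W$ is \emph{tight in $W$} if $w_{xy}\ge w_{xz}$ for all distinct $x,y\in X$ and all $z\in W\setminus X$.
\end{definition}

The next observation is immediate from the definitions.

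\begin{obs}\label{obs:tight}
(i) A binary tree is perfect if and only if all its clusters are tight in $V$.\\
(ii) If $X$ is tight in $W$ and $R\subseteq W$, then $X\cap R$ is tight in $R$.\\
(iii) If $X$ is tight in $Y$ and $Y$ is tight in $W$, then $X$ is tight in $W$.
\end{obs}

The \emph{single-linkage tree} is the possibly non-binary HC-tree whose clusters are the connected components of the graphs $(V,\{xy:w_{xy}>t\})$, $t\in\mathbb R$. The proofs of the next two lemmas are in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:single}
Every single-linkage cluster is a cluster of every perfect tree.
\end{lemma}

For perturbed graphs we will use only the following weaker structure.

\begin{definition}[Guide]
Let $\gamma\ge1$. A binary HC-tree $H$ is a \emph{$\gamma$-guide} for $G$ if
\[
w_{xz}\le\gamma\max\{w_{xy},w_{yz}\}\qquad\text{for all distinct $x,y,z$ with $y\in H_{xz}$.}
\]
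\end{definition}

Restricting a $\gamma$-guide to a subset of the vertices gives a $\gamma$-guide for the induced subgraph. The following lemma is essentially from the proof of Theorem~6 in \cite{WW}.

\begin{lemma}\label{lem:guide}
A $\delta$-perturbation has a $\delta^2$-guide. If $G$ has a guide, then a $\gamma$-guide with the least possible $\gamma$ can be found in polynomial time.
\end{lemma}

\section{Algorithms for Graphs with Perfect HC-structure}
\label{sec:perfect}

We first construct a perfect tree under the assumption that one exists. The assumption is removed at the end by checking the output. In this section, arithmetic operations and comparisons on weights have unit cost. The proofs are in Appendix~\ref{app:perfect}.

\subsection{Reduction to one single-linkage cluster}

By Lemma~\ref{lem:single}, our task is to replace each internal node of the single-linkage tree by a binary tree on its children. Fix such a node, with cluster $C$, and call the clusters of its children \emph{blocks}. Let $t$ be the largest weight between two different blocks. The pairs of weight $t$ connect the blocks. For distinct $x,y\in C$, put
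\[
\hw_{xy}=\begin{cases}t&\text{if $x$ and $y$ lie in the same block,}\\ w_{xy}&\text{otherwise.}\end{cases}
\]
While we work at this node, tightness refers to $\hw$. A \emph{solution} for a union of blocks $W$ is a binary tree whose leaves are the blocks in $W$ and whose clusters, viewed as vertex sets, are tight in $W$. We call $W$ \emph{solvable} if it has a solution.

\begin{lemma}\label{lem:local}
If $G$ has perfect HC-structure, then every non-singleton single-linkage cluster is solvable, and any choice of solutions for these clusters assembles into a perfect tree.
\end{lemma}

A \emph{valid split} of $W$ is a partition into two nonempty unions of blocks, both tight in $W$. By Observation~\ref{obs:tight}, every nonempty union of blocks inside a solvable set is solvable, and solutions for the two sides of a valid split combine into a solution for $W$. We may therefore commit to any valid split that we find.

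\subsection{Solving one cluster}
\label{subsec:solve}

If $t=0$, every binary tree on the blocks is a solution, so assume $t>0$. Call $x$ and $y$ \emph{adjacent} if $\hw_{xy}=t$. The words neighbor, degree, clique and independent set will refer to this adjacency. Every block is a clique, and $C$ is connected. Inside the current set $W$, let $\Gamma(x)$ consist of $x$ and its neighbors, and call $x$ \emph{universal} if $\Gamma(x)=W$. Since $t$ is the largest value of $\hw$, we have the following.

\begin{obs}\label{obs:star}
Every clique is tight. If $X$ is tight in $W$ and $x\in X$ has a neighbor in $W\setminus X$, then $X\subseteq\Gamma(x)$.
\end{obs}

Call $W$ \emph{easy} if its blocks can be divided into at most two groups, each of which forms a clique. Our procedure has three steps, and we first call it with $W=C$.

\begin{description}
\item[Procedure {\sf solve}($W$)]~
\item[{\sf (Step-1):}] If $W$ is easy, take any binary tree on the blocks of each clique, join these trees, and return the result.
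\item[{\sf (Step-2):}] Otherwise, if $W$ has no universal vertex, find a valid split and solve both sides.
\item[{\sf (Step-3):}] Otherwise, peel off cliques until the rest is easy.
\end{description}

Step-1 is correct by Observation~\ref{obs:star}.

\paragraph{(Step-2): two candidates for a split.}
For a vertex $u$, define
\[
Z(u)=W\setminus\Gamma(u),\qquad Z^+(u)=Z(u)\cup\{y\in W: Z(u)\subseteq\Gamma(y)\}.
\]

\begin{lemma}\label{lem:split}
Suppose $C$ is solvable, is not easy, and has no universal vertex. Let $v$ have maximum degree, and let $z\in Z(v)$. Then $(Z^+(u),C\setminus Z^+(u))$ is a valid split for at least one $u\in\{v,z\}$. Each side of any valid split of $C$ has a universal vertex.
\end{lemma}

We test both candidates and keep a valid one. By the last assertion, Step-2 is executed at most once for each $C$.

\paragraph{(Step-3): peeling cliques.}
Scan the vertices of $W$ in order of non-decreasing degree, and add a vertex to a set $I$ whenever it has no neighbor already in $I$. For $x\in I$, let
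\[
F(x)=\{y\in W:\Gamma(y)\cap I=\{x\}\}.
\]
These sets recover all but two of the cliques that hang off a path in an unknown solution.

\begin{lemma}\label{lem:structure}
Suppose $W$ is solvable, is not easy, and has a universal vertex. Then $W$ has a partition into cliques $A_0,\dots,A_p$, with $p\ge2$, such that:
\begin{itemize}
\item[(i)] each $A_j$ is a union of blocks, and each $A_0\cup\dots\cup A_j$ is tight in $W$;
\item[(ii)] $I$ has exactly one vertex $x_j$ in each $A_j$;
\item[(iii)] $F(x_j)\subseteq A_j$ for all $j$, with equality for $j\ge2$.
\end{itemize}
\end{lemma}

It remains to put these cliques in a valid order. Call $F(x)$ a \emph{candidate} if it is a union of blocks. Give every vertex $x$ the multiplicity $c_x=1$, and then raise the multiplicity of one vertex in each candidate so that the multiplicities in that candidate sum to $n$. Start with $R=W$. The \emph{score} of a candidate $F\subseteq R$ is
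\[
s_R(F)=\sum_{x\in F}\ \sum_{y\in R\setminus F}c_xc_y\hw_{xy}.
\]
Repeat the following $|I|-2$ times: choose a remaining candidate $F$ of minimum score, and replace $R$ by $R\setminus F$.

\begin{lemma}\label{lem:peel}
Under the hypotheses of Lemma~\ref{lem:structure}, $(R\setminus F,F)$ is a valid split of $R$ in every round, and the final set $R$ is easy.
\end{lemma}

We solve the final set by Step-1 and attach the removed candidates in reverse order, each with an arbitrary binary tree on its blocks.

\subsection{Running time and a matching lower bound}

Every edge of $G$ joins different blocks at exactly one node. Appendix~\ref{app:time} shows that {\sf solve} takes time linear in the number of these edges, apart from one sort of the initial scores. This gives our first main result.

\begin{theorem}\label{thm:perfect}
There is a deterministic algorithm which, in $O(m+n\log n)$ time, decides whether $G$ has perfect HC-structure and, if so, returns a tree $T$ with $\rho_G(T)=1$. If the weights are integers bounded by $n^{O(1)}$, it can be implemented in $O(m+n)$ time on a word RAM.
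\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\le m\le\binom n2$. In the algebraic computation tree model, deciding perfect HC-structure for graphs with at most $n$ vertices and at most $m$ edges requires depth $\Omega(m+n\log n)$. This holds even if the edge set is known in advance and only the weights are input.
\end{theorem}

\section{Algorithms for Graphs with Near-Perfect HC-structure}
\label{sec:near}

In this section the weights are rational, and running time is measured in bit operations. The proofs are in Appendix~\ref{app:near}.

\subsection{Hardness}

An arbitrarily small perturbation already makes the problem hard.

\begin{proposition}\label{prop:hard}
Fix $\delta>1$. Finding an optimal tree for a $\delta$-perturbation is NP-hard. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm achieves the factor $1+\varepsilon$ on these graphs in time polynomial in the input size and $1/\varepsilon$.
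\end{proposition}

\subsection{Labeling a graph that has a guide}
\label{subsec:label}

Our scheme builds the tree from the top, choosing a constant number of clusters at a time. This choice is a labeling problem with size constraints. Let $P$ be a set of $N$ vertices, and let $d$ be a symmetric function on pairs of labels in $[k]=\{1,\dots,k\}$, with $d(a,a)=0$ and $1\le d(a,b)\le D$ for $a\ne b$. For $\ell:P\to[k]$, put
\[
\cost_d(\ell)=\sum_{\{x,z\}\subseteq P}w_{xz}\,d(\ell_x,\ell_z).
\]
Given non-negative integers $n_1,\dots,n_k$ with sum $N$, let $\mathrm{OPT}$ be the least cost of a labeling that uses each label $a$ exactly $n_a$ times.

\begin{proposition}\label{prop:label}
Fix $\gamma,k,D$ and $\beta\in(0,1]$. Given a $\gamma$-guide $H$ for $G[P]$, one can find in deterministic polynomial time a labeling $\ell$ with $\cost_d(\ell)\le(1+\beta)\mathrm{OPT}$ and $|\ell^{-1}(a)|\le n_a+\beta N$ for all $a$.
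\end{proposition}

We describe the algorithm here. Set
\[
L=\max\{10,\lceil 6k/\beta^3\rceil\},\qquad q=\lceil(324\,kD\gamma L/\beta)^2\rceil .
\]

\paragraph{Cells and samples.}
Number the vertices $1,\dots,N$ from left to right in $H$, so that the clusters of $H$ are intervals. We define a tree of \emph{cells} with root $P$. A cell $C$ with $|C|<5L$ is \emph{terminal}, and we set $g_C=1$. Any other cell $C$ is partitioned into its \emph{subcells}, the maximal clusters of $H$ inside $C$ of size at most $|C|/L$. For such a cell, $g_C$ is the power of two satisfying
\begin{equation}\label{eq:g}
\frac{|C|}{10L}<g_C\le\frac{|C|}{5L}.
\end{equation}
Given \emph{seeds} $u_1,\dots,u_{q+1}\in\{1,\dots,2^{\lceil\log_2N\rceil}\}$, a cell $C$, and $1\le i\le q+1$, define
\[
S_C^i=\bigcup_{\text{cells }C'\supseteq C}\ \bigcup_{j\le i}\ \{y\in C': y\equiv u_j \pmod{g_{C'}}\}.
\]
Each cell contributes at most $10L$ vertices per seed, so $|S_C^i|=O(\log N)$. All cells use the same seeds. This is what keeps the number of sets $S_C^i$ polynomial.

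\paragraph{The linear program.}
Let $\mathcal F$ consist of all subsets of the sets $S_C^{q+1}\cup\{x,z\}$, over all seeds, all cells $C$, and all $x,z\in P$. The variables describe a probability distribution on the labelings of each member of $\mathcal F$. We require these distributions to be consistent under taking marginals, and write $\mu$ for any of them. For every set $S$ of the form $S_P^i$, every labeling $\sigma$ of $S$, and every label $a$, we also require
\begin{equation}\label{eq:size}
\sum_{x\in P}\mu(\ell|_S=\sigma,\ \ell_x=a)=n_a\,\mu(\ell|_S=\sigma).
\end{equation}
The objective is to minimize $\sum_{\{x,z\}}w_{xz}\E_\mu d(\ell_x,\ell_z)$. The program has polynomial size. Every labeling with the prescribed sizes gives a feasible solution, so the optimum value $\Lambda$ is at most $\mathrm{OPT}$. Fix an optimal solution $\mu$.

\paragraph{Rounding.}
Choose the seeds and an index $i\in[q]$ independently and uniformly. Draw the labels of $S_P^i$ from $\mu$. Then visit the other cells from the top down. At a cell $C$ with parent $C'$, draw the labels of $S_C^i\setminus S_{C'}^i$ from $\mu$, conditioned on the labels of $S_{C'}^i$. The newly labeled vertices lie in $C$, so different branches never conflict. Every vertex gets a label, since $C\subseteq S_C^i$ for terminal $C$. Appendix~\ref{app:label} analyzes and derandomizes this procedure.

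\subsection{From labelings to trees}
\label{subsec:trees}

Fix $\varepsilon\in(0,1]$, and set
\[
\eta=\varepsilon/8,\qquad J=\lceil28/\eta\rceil,\qquad M=6\cdot2^J,\qquad k=3^M,\qquad \beta=\eta/(kM).
\]
For a \emph{shift} $s\in[J]$, the \emph{thresholds} are the numbers $2^{s+jJ}$ with $j=0,1,2,\dots$

Let $P$ be a set of $N$ vertices and let $\lambda$ be a threshold with $6\lambda\le N<M\lambda$. A \emph{sketch} is a rooted tree $\Sigma$ with at most $k$ leaves, in which every internal node has at least two children. Each leaf $a$ carries a positive integer $n_a\le2\lambda$. These integers sum to $N$, and their sum below each internal node exceeds $2\lambda$. For distinct leaves $a,b$, let $d_\Sigma(a,b)$ be the sum below their lowest common ancestor, and put $d_\Sigma(a,a)=0$. The nonzero values of $d_\Sigma/\lambda$ lie in $[1,M]$, and there are $N^{O(k)}$ sketches.

\begin{lemma}\label{lem:sketch}
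For every binary tree $T'$ on $P$ there are a sketch $\Sigma$ and a labeling $\ell$ of $P$ by its leaves, with $|\ell^{-1}(a)|=n_a$ for all $a$, such that
\[
\cost_{d_\Sigma}(\ell)\le\sum_{\{x,z\}:\ |T'_{xz}|>\lambda}w_{xz}\,(|T'_{xz}|+\lambda).
\]
\end{lemma}

\begin{description}
\item[Procedure {\sf approxTree}$_s(P)$]~
\item[{\sf (Step-1):}] If no threshold is at most $|P|/6$, then $|P|<M$. Return an optimal tree for $G[P]$, found by exhaustive search.
\item[{\sf (Step-2):}] Otherwise let $\lambda$ be the largest threshold that is at most $|P|/6$. For every sketch $\Sigma$, apply Proposition~\ref{prop:label} to $d_\Sigma/\lambda$, using the guide restricted to $P$. Keep the pair $(\Sigma,\ell)$ that minimizes $\cost_{d_\Sigma}(\ell)$.
\item[{\sf (Step-3):}] Replace each leaf $a$ of $\Sigma$ by {\sf approxTree}$_s(\ell^{-1}(a))$, discarding empty classes and suppressing nodes with one child. Return the resulting tree.
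\end{description}

We compute a guide by Lemma~\ref{lem:guide}, run {\sf approxTree}$_s(V)$ for each $s\in[J]$, and output a binary refinement of the cheapest tree. This gives our second main result.

\begin{theorem}\label{thm:ptas}
Fix $\gamma\ge1$ and $\varepsilon>0$. For every graph $G$ that has a $\gamma$-guide, one can compute in deterministic polynomial time a binary HC-tree $T$ with
\[
\TC_G(T)\le(1+\varepsilon)\min_{T'}\TC_G(T'),\qquad\text{and hence}\qquad\rho_G(T)\le(1+\varepsilon)\rho_G^*.
\]
In particular, this holds for $\delta$-perturbations for every fixed $\delta\ge1$.
\end{theorem}

\noindent\emph{Remark.} Theorem~\ref{thm:ptas} covers more than perturbations. For example, if the weights satisfy the triangle inequality, then every binary tree is a $2$-guide. We do not know whether the running time can be reduced to $f(\gamma,\varepsilon)\,n^{O(1)}$.

\appendix

\section{Missing details from Section~\ref{sec:prelim}}
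\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:single}}

Let $C$, with $|C|\ge2$, be a component of the pairs of weight greater than $t$. Let $X$ be the smallest cluster of a perfect tree that contains $C$, and let $A,B$ be its children. Both meet $C$, so there are $x\in A\cap C$ and $y\in B\cap C$ with $w_{xy}>t$. Suppose $z\in X\setminus C$, and by symmetry let $z\in A$. Then $w_{xz}\le t<w_{xy}$, contradicting the tightness of $A$. Hence $X=C$. \qed

\subsection{Proof of Lemma~\ref{lem:guide}}

Let $H$ be perfect for $w^*$, and let $y\in H_{xz}\setminus\{x,z\}$. Up to exchanging $x$ and $z$, the relation $\{x,y|z\}$ holds. Thus $w_{xz}\le\delta w^*_{xz}\le\delta w^*_{xy}\le\delta^2w_{xy}$, and $H$ is a $\delta^2$-guide.

A binary tree is a $\gamma$-guide if and only if it satisfies $\{x,z|y\}$ whenever $w_{xz}>\gamma\max\{w_{xy},w_{yz}\}$. The algorithm of \cite{Aho} finds, in polynomial time, a tree satisfying a given set of relations if one exists. Any binary refinement satisfies the same relations. The required set of relations changes only when $\gamma$ reaches one of $O(n^3)$ ratios of weights. It suffices to try $\gamma=1$ and each of these ratios that exceeds $1$. \qed

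\section{Missing details from Section~\ref{sec:perfect}}
\label{app:perfect}

\subsection{Proof of Lemma~\ref{lem:local}}

By Lemma~\ref{lem:single}, $C$ and its blocks are clusters of a perfect tree, so they are tight in $V$ for $w$. Let $X\subseteq C$ be a union of blocks. We claim that $X$ is tight in $V$ for $w$ if and only if it is tight in $C$ for $\hw$.

Take distinct $x,y\in X$ and $z\notin X$. If $z\notin C$, then $w_{xy}\ge w_{xz}$ because $C$ is tight. If $z\in C$ and $x,y$ lie in the same block, then $w_{xy}\ge w_{xz}$ because that block is tight, and also $\hw_{xy}=t\ge\hw_{xz}$. In the remaining case, $w$ and $\hw$ agree on both pairs. This proves the claim.

Consequently, the part of a perfect tree between $C$ and its blocks is a solution, and every cluster of any solution is tight in $V$ for $w$. The lemma follows from Observation~\ref{obs:tight}(i). \qed

\subsection{Proof of Lemma~\ref{lem:split}}

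Let $(A,B)$ be any valid split of $C$. One exists because $C$ is solvable. As $C$ is connected, some $a\in A$ and $b\in B$ are adjacent. By Observation~\ref{obs:star}, $a$ is universal in $A$ and $b$ is universal in $B$. This proves the last assertion.

It also gives $|\Gamma(v)|>\max\{|A|,|B|\}$, so $v$ has a neighbor on the other side of the split. Say $v\in A$. Then $A\subseteq\Gamma(v)$, and so $z\in B$.

We claim that if $X\in\{A,B\}$ is not a clique, $u\notin X$, and $C\setminus X\subseteq\Gamma(u)$, then $Z^+(u)=X$. Certainly $Z(u)\subseteq X$. Choose $x\in X$ with a non-neighbor in $X$. By Observation~\ref{obs:star}, $\Gamma(x)\subseteq X$, and in particular $x\in Z(u)$. Hence every $y$ with $Z(u)\subseteq\Gamma(y)$ lies in $\Gamma(x)\subseteq X$. Conversely, each $y\in X\setminus Z(u)$ is adjacent to $u$, so $Z(u)\subseteq X\subseteq\Gamma(y)$. This proves the claim.

If $B$ is not a clique, the claim gives $Z^+(v)=B$. If $B$ is a clique, then $A$ is not, because $C$ is not easy. In that case $B\subseteq\Gamma(z)$, and the claim gives $Z^+(z)=A$. \qed

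\subsection{Proof of Lemma~\ref{lem:structure}}

Fix a solution and a universal vertex $v$. Let $A_0$ be the largest cluster that contains $v$ and is a clique. It exists because the block of $v$ is a clique. Let $A_1,\dots,A_p$ be the siblings of the nodes on the path from $A_0$ up to the root, in this order. For $j\ge1$, every vertex of $A_j$ is adjacent to $v\notin A_j$, so $A_j$ is a clique by Observation~\ref{obs:star}. Since $W$ is not easy, $p\ge2$. This proves (i).

The set $K=A_0\cup A_1$ is not a clique. Let $U=\{x\in K:K\subseteq\Gamma(x)\}$, so that $K\setminus U\ne\emptyset$. Since $K$ is tight,
\begin{equation}\label{eq:core}
\Gamma(x)\subsetneq K\qquad\text{for all }x\in K\setminus U.
\end{equation}
Let $y\in A_j$ with $j\ge2$. By \eqref{eq:core}, $y$ has a non-neighbor in $K$. Since $A_0\cup\dots\cup A_j$ is tight, $y$ has no neighbor in any later $A_{j'}$. As this holds for all $j\ge2$, we obtain
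\begin{equation}\label{eq:outer}
A_j\subseteq\Gamma(y)\subseteq A_j\cup U\qquad\text{for all $y\in A_j$, $j\ge2$.}
\end{equation}

By \eqref{eq:core}, all of $K\setminus U$ is scanned before any vertex of $U$. The first vertex $x$ of $K$ to be scanned has all its neighbors in $K$, so it is put in $I$. Hence $I\cap U=\emptyset$. By \eqref{eq:outer} and the maximality of $I$, each $A_j$ with $j\ge2$ contains exactly one vertex of $I$.

The vertex $x$ has a non-neighbor $x'\in K$, and necessarily $x'\notin U$. By maximality and \eqref{eq:core}, $\Gamma(x')$ contains a vertex of $I\cap K$, which differs from $x$. So $|I\cap K|\ge2$. Since $A_0$ and $A_1$ are cliques, (ii) follows.

Finally, $x_j\in\Gamma(y)$ for every $y\in A_j$, so $F(x_j)\subseteq A_j$. For $j\ge2$, equality follows from \eqref{eq:outer} and $I\cap U=\emptyset$. \qed

\subsection{Proof of Lemma~\ref{lem:peel}}

Use the partition of Lemma~\ref{lem:structure}. The candidates are disjoint cliques and include $A_2,\dots,A_p$. No candidate contains the universal vertex $v$, since $|I|\ge3$. There are $|I|-2=p-1$ rounds, so at the start of each round some $A_j$ with $j\ge2$ remains. Let $A$ be the remaining one of largest index. By Lemma~\ref{lem:structure}(i) and Observation~\ref{obs:tight}(ii), $R\setminus A$ is tight in $R$.

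Let $F$ be the chosen candidate. It is tight because it is a clique. We must show that $R\setminus F$ is tight in $R$, and we may assume $F\ne A$. Put $Y=R\setminus(F\cup A)$. The pairs between $F$ and $A$ contribute equally to the two scores, and the multiplicities in each candidate sum to $n$. Hence
\[
n\,\bigl(s_R(F)-s_R(A)\bigr)=\sum_{y\in Y}\sum_{x\in F}\sum_{z\in A}c_yc_xc_z\,(\hw_{yx}-\hw_{yz}).
\]
Every term on the right is non-negative, since $R\setminus A$ is tight. The left side is at most zero by the choice of $F$. Therefore
\begin{equation}\label{eq:twins}
\hw_{yx}=\hw_{yz}\qquad\text{for all $y\in Y$, $x\in F$, $z\in A$.}
\end{equation}
Take distinct $y,y'\in R\setminus F$ and $x\in F$. We check that $\hw_{yy'}\ge\hw_{yx}$.
\begin{itemize}
\item If $y,y'\in Y$, take any $z\in A$. Then $\hw_{yy'}\ge\hw_{yz}=\hw_{yx}$, by the tightness of $R\setminus A$ and \eqref{eq:twins}.
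\item If $y\in Y$ and $y'\in A$, equality holds by \eqref{eq:twins}.
\item If $y\in A$ and $y'\in Y$, then $\hw_{yy'}=\hw_{xy'}\ge\hw_{xy}$, by \eqref{eq:twins} and the tightness of $R\setminus A$.
\item If $y,y'\in A$, then $\hw_{yy'}=t$.
\end{itemize}
So every split is valid.

The final set is solvable and contains $v$. If it is not easy, then by Lemma~\ref{lem:structure} it has an independent set of size $3$. Now undo the rounds. An independent set of size at least $2$ in $R\setminus F$ has no neighbor in $F$, by Observation~\ref{obs:star}, so it can be enlarged by a vertex of $F$. We obtain an independent set of size $p+2$ in $W$. This is impossible, since $W$ is covered by $p+1$ cliques. \qed

\subsection{Proof of Theorem~\ref{thm:perfect}}
\label{app:time}

If $G$ has perfect HC-structure, Lemmas~\ref{lem:local}--\ref{lem:peel} show that the algorithm produces a perfect tree. We bound its running time under this assumption, and then remove the assumption.

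\paragraph{Preprocessing.}
Compute a maximum spanning forest in $O(m+n\log n)$ time \cite{FT}. Sort its edges and merge components in order of decreasing weight, combining nested merges of equal weight into one node. Add a root if $G$ is disconnected. The result is the single-linkage tree.

Assign each edge to the lowest common ancestor of its endpoints, in $O(m+n)$ total time \cite{HT}. Number the leaves from left to right, so that blocks are intervals. One radix sort of the endpoints by node and leaf number then identifies their blocks. Let $m_C$ be the number of edges assigned to $C$, and let $r_C$ be the number of its blocks. Then $\sum_Cm_C=m$ and $\sum_Cr_C<2n$.

A node with $t=0$ takes $O(r_C)$ time. Suppose $t>0$, so that $r_C\le m_C+1$. In each block, keep the endpoints of the $m_C$ edges and, if the block has any other vertices, one representative of them. Those other vertices all have $\hw$-weight $t$ to their own block and $0$ to the other blocks. Discarding the duplicates therefore does not change which unions of blocks are tight. We run {\sf solve} on this instance, which has $O(m_C)$ vertices. Adjacency inside blocks is never listed explicitly.

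\paragraph{Linear passes.}
For any set $Z$, all the numbers $|\Gamma(y)\cap Z|$ can be computed in $O(m_C)$ time, using one counter per block and one scan of the edges. This gives the degrees, the universal vertices, and the sets $Z^+(u)$. To construct $I$, bucket sort by degree, and on choosing a vertex mark its block and its other neighbors. Each block is marked at most once. One more scan gives the sets $F(x)$ and the initial scores.

To test whether a set of $r$ blocks is easy, bucket sort the edges of weight $t$ by their pairs of blocks. Call a pair of blocks \emph{full} if its number of such edges is the product of the two block sizes. An easy set has at least $\binom{\lceil r/2\rceil}{2}$ full pairs. If there are fewer, the test fails. Otherwise $r^2=O(m_C)$, and we test explicitly whether the graph of non-full pairs is bipartite.

To test a proposed split, first check that both sides are nonempty unions of blocks. For each $x$ with an edge to the other side, let $h$ be the largest weight of such an edge. Check, by counting, that $x$ has an edge of weight at least $h$ to every vertex on its own side outside its block.

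Each of these passes takes $O(m_C)$ time, and a node requires only a constant number of them.

\paragraph{Peeling.}
Sort the candidates once by initial score. When a candidate is removed, scan its edges and update the scores of the remaining candidates. Call a remaining candidate \emph{dirty} once it has an edge to a removed one, and move it from the sorted list to a separate list. To find the minimum score, inspect the head of the sorted list and every dirty candidate.

A dirty candidate contains a vertex $y$ with positive weight to a removed vertex. The split made at that removal was valid, so $y$ has positive weight to every other remaining candidate. Thus the number of dirty candidates is at most one plus the number of edges leaving the candidate that is removed next. All these inspections take $O(m_C)$ time in total. The node therefore costs $O(m_C+r_C\log r_C)$, and the whole construction costs $O(m+n\log n)$.

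\paragraph{Checking the output.}
On an arbitrary input, reject if a step cannot be carried out or the time bound is exceeded. Otherwise we have a binary HC-tree, which we check as follows. For a vertex $x$, let $X_1,X_2,\dots$ be the siblings of the clusters containing $x$, from the bottom up. The tree is perfect if and only if, for all $x$ and $j$, the least weight from $x$ to $X_j$ is at least the largest weight from $x$ to $X_{j+1}$.

Number the leaves from left to right and bucket sort all edge lists. Each $X_j$ is an interval next to $\{x\}\cup X_1\cup\dots\cup X_{j-1}$, so its edges to $x$ are read by advancing one of two pointers. After the first $X_j$ that contains a vertex at weight $0$ from $x$, it suffices to check that no edge of $x$ is left unread. Every earlier step reads at least one edge. The check takes $O(m+n)$ time in total.

\paragraph{Integer weights.}
The spanning forest can now be found in linear time \cite{FW}. Its edges can be radix sorted, and the merges take linear time because they follow the edges of a known forest \cite{GT}. The initial scores are integers bounded by $n^{O(1)}$. We compute them for all nodes before any peeling starts and radix sort them together. All other steps already take linear time. \qed

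\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The term $n\log n$.}
Let $h=\lfloor(n-1)/3\rfloor$. Take $h$ triangles $\{c,a_i,b_i\}$ sharing only the vertex $c$. For $s\in(0,h^2)^h$, put
\[
w_{a_ib_i}=h^2+1,\qquad w_{ca_i}=s_i,\qquad w_{cb_i}=s_i+1.
\]
We claim that this graph has perfect HC-structure if and only if $|s_i-s_j|\ge1$ for all $i\ne j$.

If the inequalities hold, start from $c$ and attach the pairs $\{a_i,b_i\}$ in order of decreasing $s_i$. All clusters of this tree are tight. Conversely, in a perfect tree each $\{a_i,b_i\}$ is a cluster, by Lemma~\ref{lem:single}. The relation $\{a_i,a_j|c\}$ cannot hold, since $w_{a_ia_j}=0$. So, up to exchanging $i$ and $j$, some cluster contains $c,a_i,b_i$ and avoids $a_j,b_j$. Its tightness gives $s_i\ge s_j+1$.

The set of accepted vectors $s$ thus has at least $h!$ connected components. By Ben-Or's theorem \cite{BenOr}, an algebraic computation tree deciding a subset of $\mathbb R^h$ with $Q$ components has depth $\Omega(\log Q-h)$. Computing the weights from $s$ and checking that $s\in(0,h^2)^h$ costs $O(h)$ operations. This gives the bound $\Omega(n\log n)$.

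\paragraph{The term $m$.}
Take a complete graph on $\{1,\dots,g\}$, where $g$ is largest with $\binom g2\le m$, and put $w_{ij}=1/\max\{i,j\}$. Attaching the vertices in increasing order gives a perfect tree. Now choose $1<i<l<j\le g$ and raise $w_{ij}$ to $1$. A perfect tree must still satisfy $\{1,i|l\}$ and $\{1,l|j\}$, and these imply $\{i,l|j\}$. But $w_{il}<w_{ij}$, so there is no perfect tree. On the original input, a correct algorithm must therefore read all $\Omega(g^2)=\Omega(m)$ weights $w_{ij}$ with $2\le i\le j-2$.

The larger of the two bounds is $\Omega(m+n\log n)$. \qed

\section{Missing details from Section~\ref{sec:near}}
\label{app:near}

\subsection{Proof of Proposition~\ref{prop:hard}}

Minimizing Dasgupta's cost on an unweighted graph $G_0$ is NP-hard \cite{WW,HPT}. Fix a rational $\tau\in(0,\delta-1]$. Give weight $1+\tau$ to the edges of $G_0$ and weight $1$ to all other pairs. The resulting graph $G$ is a $\delta$-perturbation of the complete graph with unit weights. For every binary tree,
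\[
\TC_G(T)=2\binom n3+\tau\,\TC_{G_0}(T).
\]
So the two graphs have the same optimal binary trees. The optimum for $G$ is at most $2(1+\tau)\binom n3$, and every non-optimal binary tree exceeds it by at least $\tau$. A $(1+\varepsilon)$-approximation with $\varepsilon=\tau/((1+\tau)n^3)$, refined to a binary tree, is therefore optimal. \qed

\subsection{Proof of Proposition~\ref{prop:label}}
\label{app:label}

For fixed seeds and fixed $i$, the rounding has two properties. First, by induction down the tree of cells, the labels of $S_C^i$ have law $\mu$ for every cell $C$. Second, given these labels, the labelings of different subcells of $C$ are independent. Each $x\in C$ then has the conditional law prescribed by $\mu$, since $S_C^i\cup\{x\}\subseteq S_{C''}^i$ for the terminal cell $C''$ containing $x$.

\subsubsection{The sizes}

Condition on the seeds, on $i$, and on the labels of $S_P^i$. By \eqref{eq:size}, $|\ell^{-1}(a)|$ has mean $n_a$. If $P$ is terminal, it equals $n_a$. Otherwise it is a sum of independent contributions from the subcells $C$ of $P$, so its variance is at most $\sum_C|C|^2\le N^2/L$. Hence
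\begin{equation}\label{eq:dev}
\E\,\Phi\le kN^2/L,\qquad\text{where }\ \Phi=\sum_a\bigl(|\ell^{-1}(a)|-n_a\bigr)^2.
\end{equation}

\subsubsection{The cost}

Let $e_x\in\{0,1\}^k$ be the indicator vector of $\ell_x$, and define
\[
\pi_{xy}=\mu(\ell_x\ne\ell_y),\qquad
\vr_x(S)=\E_\mu\bigl\|e_x-\E_\mu[e_x\mid\ell|_S]\bigr\|^2 .
\]
Every use of $\mu$ below takes place within a single member of $\mathcal F$. Since $d(a,b)\ge1$ for $a\ne b$, we have $\sum_{\{x,y\}}w_{xy}\pi_{xy}\le\Lambda$.

The number $\vr_x(S)$ is the least mean squared error of a prediction of $e_x$ from the labels of $S$. It is therefore non-increasing in $S$, and
\begin{equation}\label{eq:var}
\vr_x(S)\le2\pi_{xy}\ \text{ for }y\in S,\qquad\qquad \vr_z(S)\le2\vr_x(S)+4\pi_{xz}.
\end{equation}
For the first inequality, predict $e_x$ by $e_y$. For the second, predict $e_z$ by $\E_\mu[e_x\mid\ell|_S]$ and use $\|f+f'\|^2\le2\|f\|^2+2\|f'\|^2$.

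\paragraph{The error of one pair.}
For fixed seeds and $i$, let $\mathrm{err}_{xz}$ be the expected value of $d(\ell_x,\ell_z)$ in the rounding, minus $\E_\mu d(\ell_x,\ell_z)$. It is zero if $x$ and $z$ lie in the same terminal cell. Otherwise they lie in different subcells of a unique cell $C$. Put
\[
S=S_C^i,\qquad \Delta_{xz}=\vr_x(S)-\vr_x(S\cup\{z\})\ge0,\qquad \alpha=q^{-1/2}.
\]
Given a labeling $\sigma$ of $S$, the rounding labels $x$ and $z$ independently with their conditional marginals. So
\[
\mathrm{err}_{xz}\le D\,\E_\sigma\sum_{a,b}\bigl|\Cov_\mu(e_{x,a},e_{z,b}\mid\sigma)\bigr| .
\]
Let $f_a=\E_\mu[e_{x,a}\mid\sigma,\ell_z]$. Replacing $e_{x,a}$ by $f_a$ does not change the covariance, so its absolute value is at most
\[
\frac{\alpha}{2}\Var(e_{z,b}\mid\sigma)+\frac1{2\alpha}\Var(f_a\mid\sigma).
\]
By the law of total variance, $\E_\sigma\sum_a\Var(f_a\mid\sigma)=\Delta_{xz}$. Summing over $a,b$ and using \eqref{eq:var}, we get
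\begin{equation}\label{eq:err}
\mathrm{err}_{xz}\le\frac{kD}2\Bigl(\alpha\vr_z(S)+\frac{\Delta_{xz}}\alpha\Bigr)
\le kD\Bigl(2\alpha\pi_{xz}+\alpha\vr_x(S)+\frac{\Delta_{xz}}{2\alpha}\Bigr).
\end{equation}
This holds for either ordering of the pair.

\paragraph{Orienting the pairs.}
This is the only step that uses the guide inequality. Fix $u_1$. For a non-terminal cell $C$ and $x\in C$, define
\[
Y_C(x)=\{y\in C: y\equiv u_1\ (\mathrm{mod}\ g_C),\ |x-y|\ge g_C\},\qquad
\theta_C(x)=\gamma\max_{y\in Y_C(x)}w_{xy},
\]
where an empty maximum is $0$.

Suppose $x,z$ lie in different subcells of $C$. Then $H_{xz}\subseteq C$ is an interval of size greater than $|C|/L\ge5g_C$. It contains at least five vertices congruent to $u_1$ modulo $g_C$. At most two of these are at distance less than $g_C$ from $x$, and likewise for $z$. So some $y\in H_{xz}$ lies in both $Y_C(x)$ and $Y_C(z)$, and the guide inequality gives $w_{xz}\le\max\{\theta_C(x),\theta_C(z)\}$.

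Order the pair as $(x,z)$ so that $w_{xz}\le\theta_C(x)$, and apply \eqref{eq:err} in this order. The order depends only on $u_1$. Let $\mathcal E_{C,x}$ be the sum of
\[
w_{xz}\Bigl(\alpha\vr_x(S_C^i)+\frac{\Delta_{xz}}{2\alpha}\Bigr)
\]
over the ordered pairs $(x,z)$ separated at $C$. Then
\begin{equation}\label{eq:total}
\sum_{\{x,z\}}w_{xz}\,\mathrm{err}_{xz}\le kD\Bigl(2\alpha\Lambda+\sum_{C}\sum_{x\in C}\mathcal E_{C,x}\Bigr),
\end{equation}
where $C$ ranges over the non-terminal cells.

\paragraph{Decrease of the variance.}
Fix $C$, $x$, $i$ and $u_1,\dots,u_i$, and define $\Delta_{xz}$ as above for all $z\in C$. If $z\equiv u_{i+1}\pmod{g_C}$, then $S_C^i\cup\{z\}\subseteq S_C^{i+1}$, and so
\[
\Delta_{xz}\le\vr_x(S_C^i)-\vr_x(S_C^{i+1}).
\]
A residue class has at most $2|C|/g_C$ vertices in $C$, and $u_{i+1}$ is uniform modulo $g_C$. Summing over the class of $u_{i+1}$ and taking expectations gives
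\[
\sum_{z\in C}\Delta_{xz}\le2|C|\ \E_{u_{i+1}}\bigl[\vr_x(S_C^i)-\vr_x(S_C^{i+1})\bigr].
\]
Now average over $i\in[q]$ and $u_2,\dots,u_{q+1}$. The right side telescopes, and we obtain
\[
\E\Bigl[\sum_{z\in C}\Delta_{xz}\Bigm| u_1\Bigr]\le\frac{2|C|}{q}\,\vr_x(S_C^1).
\]
Since $\vr_x(S_C^i)\le\vr_x(S_C^1)$ and $1/(\alpha q)=\alpha$, it follows that
\[
\E[\mathcal E_{C,x}\mid u_1]\le2\alpha|C|\,\theta_C(x)\,\vr_x(S_C^1)
\le4\alpha\gamma|C|\sum_{y\in Y_C(x)}w_{xy}\pi_{xy}.
\]
The last step applies \eqref{eq:var} to the vertex $y\in Y_C(x)\subseteq S_C^1$ that attains the maximum in $\theta_C(x)$. Averaging over $u_1$ and using \eqref{eq:g},
\begin{equation}\label{eq:charge}
\E\,\mathcal E_{C,x}\le40\alpha\gamma L\sum_{y\in C,\ |x-y|\ge g_C}w_{xy}\pi_{xy}.
\end{equation}

\paragraph{Summing over the cells.}
An ordered pair $(x,y)$ appears in \eqref{eq:charge} only if $|x-y|<|C|<10L|x-y|$. The sizes of the cells containing $x$ decrease by a factor of at least $L\ge10$ at each level, so at most two cells qualify. Each unordered pair is thus counted at most four times, and
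\[
\sum_C\sum_{x\in C}\E\,\mathcal E_{C,x}\le160\alpha\gamma L\Lambda .
\]
By \eqref{eq:total} and the choice of $q$,
\begin{equation}\label{eq:cost}
\E\,\cost_d(\ell)\le\bigl(1+162\,kD\gamma L\alpha\bigr)\Lambda\le(1+\beta/2)\Lambda .
\end{equation}

\subsubsection{Derandomization}

Suppose $\Lambda>0$, and put $\Psi=\cost_d(\ell)+3\Lambda\Phi/(\beta N)^2$. By \eqref{eq:dev}, \eqref{eq:cost} and the choice of $L$, we have $\E\Psi\le(1+\beta)\Lambda$. Any outcome with $\Psi\le(1+\beta)\Lambda$ has cost at most $(1+\beta)\mathrm{OPT}$ and satisfies $\Phi\le(\beta N)^2$, as required. If $\Lambda=0$, then by \eqref{eq:cost} every possible outcome has cost zero. In that case put $\Psi=\Phi$, whose expectation is at most $(\beta N)^2$.

An outcome with $\Psi\le\E\Psi$ is found by the method of conditional expectations. Enumerate all seeds and all $i$. Then fix the draws one cell at a time from the top down, each time choosing a possible draw that minimizes the conditional expectation of $\Psi$. Each draw has a constant number of outcomes. The function $\Psi$ is a sum of polynomially many terms, each depending on at most two labels. The conditional law of two labels is computed from $\mu$ by enumerating the labelings of $S_{C_1}^i\cup S_{C_2}^i$, where $C_1,C_2$ are the terminal cells of the two vertices. This set has $O(\log N)$ vertices, so the computation takes polynomial time. \qed

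\subsection{Proof of Lemma~\ref{lem:sketch}}

We define a sketch for a cluster $X$ of $T'$ recursively, starting with $X=P$. If $|X|\le2\lambda$, it is a single leaf whose label class is $X$. Otherwise choose an inclusion-minimal cluster $X'\subseteq X$ with $|X'|>|X|-\lambda$. As $|X'|>\lambda\ge2$, it has two children $X_1,X_2$, and by minimality both have size at most $|X|-\lambda$. Create a node whose children are the sketches of $X_1$ and $X_2$ and, if $X\ne X'$, a leaf with label class $X\setminus X'$. That class has fewer than $\lambda$ vertices.

Each recursive step reduces the size by at least $\lambda$. So the depth is at most $N/\lambda<M$, and there are at most $3^M=k$ leaves.

Suppose $x$ and $z$ are separated at the node created for $X$. Either they lie in different children of $X'$, or exactly one of them lies in $X'$. In both cases $T'_{xz}\supseteq X'$. Therefore $|T'_{xz}|>|X|-\lambda>\lambda$, and $d_\Sigma(\ell_x,\ell_z)=|X|<|T'_{xz}|+\lambda$. Summing over these pairs proves the lemma. \qed

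\subsection{Proof of Theorem~\ref{thm:ptas}}

We may assume $\varepsilon\le1$. Fix a shift $s$, and let $T^s$ be the tree returned by {\sf approxTree}$_s(V)$. Call the sets on which the procedure is run \emph{pieces}. A piece is \emph{small} if it is solved in Step-1, and \emph{large} otherwise.

Let $P$ be a large piece with threshold $\lambda_P$. The next threshold exceeds $|P|/6$, so $|P|<M\lambda_P$ and $\beta|P|\le\eta\lambda_P/k$. Every label class therefore has size at most
\begin{equation}\label{eq:shrink}
2\lambda_P+\beta|P|\le3\lambda_P\le|P|/2 .
\end{equation}
In particular there are $O(n)$ pieces, and the running time is polynomial. Moreover, if $x,z\in P$ receive different labels, then
\begin{equation}\label{eq:blow}
|T^s_{xz}|\le d_\Sigma(\ell_x,\ell_z)+k\beta|P|\le(1+\eta)\,d_\Sigma(\ell_x,\ell_z).
\end{equation}

Let $T^*$ be an optimal binary tree. For $x,z\in P$, put $t_P=|T^*_{xz}\cap P|$. This is the size of the smallest cluster containing $x,z$ in the restriction of $T^*$ to $P$. Define
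\[
\phi_P(x,z)=\begin{cases}
t_P-2&\text{if $P$ is small,}\\
t_P+\lambda_P&\text{if $P$ is large and $t_P>\lambda_P$,}\\
0&\text{otherwise.}
\end{cases}
\]
Apply Lemma~\ref{lem:sketch} to the restriction of $T^*$, and then use Proposition~\ref{prop:label} and \eqref{eq:blow}. This shows that the pairs receiving different labels in a large piece $P$ contribute at most
\[
(1+\eta)^2\sum_{\{x,z\}\subseteq P}w_{xz}\,\phi_P(x,z)
\]
to $\TC_G(T^s)$. The same bound holds for all the pairs inside a small piece, since that piece is solved optimally. Hence
\begin{equation}\label{eq:sum}
\TC_G(T^s)\le(1+\eta)^2\sum_{\{x,z\}}w_{xz}\sum_{P\ni x,z}\phi_P(x,z).
\end{equation}

Fix a pair $x,z$ and put $t=|T^*_{xz}|$. Let $\lambda_s(t)$ be the largest threshold less than $t$, or $0$ if there is none. We claim that
\begin{equation}\label{eq:pair}
\sum_{P\ni x,z}\phi_P(x,z)\le t-2+14\lambda_s(t).
\end{equation}
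The pieces containing $x$ and $z$ form a chain, and at most one of them is small. If no large piece contributes, the sum is at most $t-2$. Otherwise let $P$ be the largest piece that contributes. Then $2\le\lambda_P\le\lambda_s(t)$ and $\phi_P(x,z)\le t+\lambda_P$. Each later piece $P'$ contributes at most $2|P'|$. By \eqref{eq:shrink}, the sizes of these pieces start at no more than $3\lambda_P$ and at least halve at each step, so together they contribute at most $12\lambda_P$. The total is at most $t+13\lambda_P\le t-2+14\lambda_P$, which proves \eqref{eq:pair}.

Each power $2^e$ with $e\ge1$ is a threshold for exactly one shift. Therefore
\[
\frac1J\sum_{s=1}^J\lambda_s(t)\le\frac1J\sum_{e\ge1,\ 2^e<t}2^e\le\frac{2(t-2)}J .
\]
Averaging \eqref{eq:sum} over the shifts, we conclude that
\[
\min_s\TC_G(T^s)\le(1+\eta)^2\Bigl(1+\frac{28}J\Bigr)\TC_G(T^*)\le(1+\eta)^3\,\TC_G(T^*)\le(1+\varepsilon)\,\TC_G(T^*).
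\]
A binary refinement does not increase the cost. The assertion about $\delta$-perturbations follows from Lemma~\ref{lem:guide}. \qed

\end{document}
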